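# Area law and $k$-string tensions in the mixed ensemble of center vortices and chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the percolating mixed ensemble of center vortices and chains confines, in infinite volume and with all lattice fluctuations included. At weak dual coupling and small lattice spacing, the string tension approaches the lowest dual-superconductor energy among the magnetic weights of a given $N$-ality. We then study this minimum away from the BPS point. For the fundamental string, the defining weight is optimal at every coupling. For $N\ge4$, the Casimir law is exact in an explicit interval around the BPS point and in the strongly type-II regime. It fails in the strongly type-I regime, where the $k$-antisymmetric string is not the lightest. The area law also holds with fluctuating link moduli and with non-Abelian degrees of freedom.

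## 1. Introduction

Center vortices explain why asymptotic string tensions in $SU(N)$ Yang-Mills theory depend only on $N$-ality, while monopole condensation explains the formation of a flux tube. Monopoles alone give the wrong double-winding Wilson loops [1]. Oxman proposed to combine both mechanisms in an ensemble of percolating center vortices and chains [2]. Junior and Oxman [3, 4] formulated this ensemble with Weingarten's representation of surfaces [5] and obtained a frustrated gauge-Higgs model. They replaced its partition function by a continuum saddle point, minimized over the weights with the $N$-ality $k$ of the quark. At the BPS point they showed that the $k$-antisymmetric weight is optimal (see also [6]). For general couplings, they derived the Casimir law by assuming that this remains true. Recent applications to dynamical quarks [7] and to the $SU(4)$ vortex network [8] rely on continuum or Villain approximations. Away from the BPS point, tensions for fixed $SU(3)$ representations were computed numerically in [9].

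This leaves two questions. The first is whether the saddle point controls the Wilson loop when the volume and the loop are made large at fixed couplings. In Sec. 3 we prove that it does. The second is which weight is optimal. In Sec. 4 we prove the assumption of [3, 4] for $k=\pm1$ at all couplings, and for all $k$ in two ranges of couplings. We also show that it is false in general. Section 5 extends the area law to other versions of the ensemble.

In the effective model the Wilson loop is a disorder loop, whose area law in a Higgs phase has long been expected [10, 11]. Our proof uses the Peierls-chessboard method [12]. Reflection positivity was earlier combined with center twists in [13]. The additional step here is a plane-by-plane estimate that yields the value of the tension, even though the model has Goldstone modes for $N\ge3$.

## 2. The percolating ensemble and its flux tubes

Consider a periodic four-dimensional lattice whose side $L$ is a power of 2. The links carry diagonal matrices $U\in SU(N)$. The sites carry monopole fields $\phi_\alpha\in\mathbb C$, with $\alpha=(ij)$, $i<j$. We write $R_\alpha=U_i\bar U_j$, and $n_\alpha=n_i-n_j$ for any $N$-tuple $n$.

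Suppose the monopole potential has its minimum at $|\phi_\alpha|=v_0>0$, and measure $\phi_\alpha$ in units of $v_0$. Up to a constant, the action of the percolating phase in [4] is $KS_b$, where

$$
S_b=\frac N{a^2}\sum_p\|I-G(p)\|^2+\sum_{l,\alpha}|\Delta\phi_\alpha(l)|^2+\frac{\kappa a^2}4\sum_{x,\alpha}(1-|\phi_\alpha(x)|^2)^2 . \tag{1}
$$

Here $G(p)=e^{ib(p)}U(p)$ and $\Delta\phi_\alpha(x,x')=R_\alpha(x,x')\phi_\alpha(x')-\phi_\alpha(x)$. The norm is Hilbert-Schmidt, and each cell is counted once. In terms of the couplings of [4], $K=\vartheta^2v_0^2$, $NK/a^2=\gamma\vartheta^2$ and $K\kappa a^2=4\tilde\lambda v_0^4$. Thus $a$ is the lattice spacing in units of the penetration length, $\sqrt\kappa$ is the ratio of the monopole and gauge-field masses, and $\kappa=1$ is the BPS point.

Let $\mathcal C$ be a closed path of length $|\mathcal C|$ in a $(0,1)$ plane of the dual lattice. It may wind several times. Label the transverse planes by $y=(x_0,x_1)$, and let $w(y)$ be the winding number of $\mathcal C$ around $y$. Set $s(p)=w(y)$ on the plaquette at the origin of the plane $y$, and $s=0$ elsewhere. The Wilson loop is

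$$
\langle W_{\mathcal C}\rangle=\frac{Z[b]}{Z[0]},\qquad Z[b]=\int DU\,D\phi\;e^{-KS_b},\qquad b=\frac{2\pi k}N\,s . \tag{2}
$$

We denote by $\mathcal A$ the number of planes with $kw(y)\not\equiv0$ mod $N$.

The continuum energy of a flux tube involves planar gauge fields $A_1,\dots,A_N$ with vanishing sum:

$$
\mathcal E=\sum_\alpha\mathcal E_1[A_\alpha,\phi_\alpha],\qquad
\mathcal E_1[A,\phi]=\int_{\mathbb R^2}\Big(B^2+|D\phi|^2+\frac\kappa4(1-|\phi|^2)^2\Big). \tag{3}
$$

Here $B=\operatorname{curl}A$ and $D=\nabla+iA$. The normalization agrees with (1) because $\sum_\alpha B_\alpha^2=N\sum_iB_i^2$.

We call a finite-energy configuration with $A\in L^4_{\rm loc}$ and $\phi\in H^1_{\rm loc}$ *localized* if its energy density vanishes outside a disc. Its fluxes are then quantized:

$$
\int B_i=2\pi(n_i-\bar n),\qquad n\in\mathbb Z^N,\qquad \bar n=\frac1N\sum_in_i . \tag{4}
$$

The weight $n$ has $N$-ality $\sum_in_i$ mod $N$. Let $\tau_k$ be the infimum of $\mathcal E$ over localized configurations of $N$-ality $k$. Mollification in the Coulomb gauge shows that smooth fields give the same infimum. Complex conjugation and superposition of distant tubes give

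$$
\tau_{-k}=\tau_k,\qquad \tau_{k+k'}\le\tau_k+\tau_{k'} . \tag{5}
$$

Also $\tau_0=0$, while $\tau_k>0$ for $k\not\equiv0$ by (17) and (19) below.

## 3. $N$-ality and the flux tube beyond the saddle point

The purpose of this section is to prove the following statement.

*Fix $N\ge2$, $\kappa>0$ and $0<\varepsilon<1$. For every sufficiently small $a$ there are $K_0$ and $C$ such that, for all $K\ge K_0$, all $k$, every loop $\mathcal C$ as above, and all $L$ large enough compared with the loop,*

$$
\Big|\frac1K\ln\langle W_{\mathcal C}\rangle+\mathcal T\Big|\le\varepsilon\,\mathcal T+C|\mathcal C|,\qquad \mathcal T=\sum_y\tau_{kw(y)} . \tag{6}
$$

In particular, take $L\to\infty$ and then let a rectangular loop grow, at fixed $K$. Every limiting value of the string tension lies between $(1-\varepsilon)K\tau_k$ and $(1+\varepsilon)K\tau_k$.

Throughout, $c$ and $C$ are positive constants independent of $K$, $L$ and the loop. Lattice distances use the maximum norm.

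### 3.1 Center flux

Let $\hat\phi=\phi/|\phi|$, with $\hat\phi=1$ where $\phi=0$. On each positively oriented link $(x,x')$, define a real traceless diagonal matrix $\theta$ by

$$
\theta_i-\theta_{i+1}=\arg\big(\overline{\hat\phi_\alpha(x)}\,R_\alpha\,\hat\phi_\alpha(x')\big)\in(-\pi,\pi],\qquad\alpha=(i,i+1).
$$

The phases of $\phi$ cancel around a plaquette. Hence $G(p)e^{-i\,d\theta(p)}$ has equal diagonal entries and unit determinant:

$$
G(p)\,e^{-i\,d\theta(p)}=e^{2\pi i\nu(p)/N}I,\qquad \nu(p)\in\mathbb Z_N . \tag{7}
$$

Let $e(p)$ be the sum of the terms of (1) on $p$, its links and its vertices. There is a $\delta=\delta(N,a,\kappa)>0$ such that

$$
d\nu=k\,ds \pmod N,\qquad\qquad e(p)<\delta\ \Longrightarrow\ \nu(p)=0 . \tag{8}
$$

The first property follows by multiplying (7) over the faces of a cube. The second holds because a small $e(p)$ forces $G(p)$ close to $I$ and $\theta$ close to zero.

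### 3.2 Frustration and reflections

Divide the lattice into closed hypercubic blocks $\mathsf B$ of side $\ell$, a power of 2. Write $S_b=\sum_{\mathsf B}S_{\mathsf B}$, sharing each term equally among the blocks that contain its cell. Every share is at least $1/16$.

The measure $DU\,D\phi$ is a reflection-invariant product, so it is reflection positive across the faces of the blocks. For functions $f_{\mathsf B}\ge0$ of the variables in $\mathsf B$, the chessboard estimate [12] states that

$$
\int\prod_{\mathsf B}f_{\mathsf B}\le\prod_{\mathsf B}\Big(\int f_{\mathsf B}^{\rm per}\Big)^{(\ell/L)^4}. \tag{9}
$$

Here $f^{\rm per}_{\mathsf B}$ is the product of the copies of $f_{\mathsf B}$ carried to all blocks by successive reflections.

Let $X_0$ be the set of blocks that contain a cube dual to a link of $\mathcal C$, so that $|X_0|\le2|\mathcal C|$. For $K\ge2$ and any set of blocks $Y\supset X_0$, we claim that

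$$
\int\exp\Big(-K\sum_{\mathsf B\notin Y}S_{\mathsf B}-\sum_{\mathsf B\in Y}S_{\mathsf B}\Big)\le Z[0]\,K^{C\ell^4|Y|}. \tag{10}
$$

To see this, apply (9). On a block outside $Y$ we have $ds=0$, so $e^{ib(p)}$ is the plaquette variable of some center-valued link field $z$. The reflected copies of $z$ agree on common faces, since a reflection fixes the links in its plane. They therefore define a global field. The change of variables $U\to z^{-1}U$ removes the reflected frustration and leaves every $R_\alpha$ unchanged. Thus $\int f^{\rm per}_{\mathsf B}=Z[0]$ exactly.

For a block in $Y$, keeping only the potential gives $\int f_{\mathsf B}^{\rm per}\le C^{L^4}$. Finally, $Z[0]\ge K^{-CL^4}$, by restricting each variable to lie within $K^{-1/2}$ of $U=I$, $\phi_\alpha=1$. These three facts prove (10).

### 3.3 The cluster attached to the loop

Call a block *excited* if it belongs to $X_0$ or has $S_{\mathsf B}\ge\delta/16$. Two blocks are adjacent if they touch. Let $X$ be the connected component of excited blocks that contains $X_0$, and let $X^+$ consist of $X$ and its neighbors. By (8), every block containing a plaquette with $\nu\ne0$ is excited.

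Let $\nu_X$ equal $\nu$ on the plaquettes contained in blocks of $X$, and zero elsewhere. Then $d\nu_X=k\,ds$. Indeed, suppose a cube has $ds\neq0$ or has a face with $\nu_X\ne0$. A block containing that cube then belongs to $X$, so $\nu_X=\nu$ on all its faces. On the remaining cubes both sides vanish.

Since $\nu_X-ks$ is closed, the flux of $\nu_X$ through the plane $y$ is $kw(y)+q_0$, with $q_0\in\mathbb Z_N$ independent of $y$.

### 3.4 The action in a transverse plane

We next show that carrying this flux costs almost the full continuum energy.

*For small $a$ there is an $M$ with the following property. Let $P$ be a set of plaquettes with $\nu\ne0$ in one plane, with total flux $q$. Suppose $\nu=0$ on the other plaquettes of that plane within distance $M$ of $P$. Let $S_P$ be the sum of the terms of (1) on the cells of the plane within distance $M$ of $P$. Then*

$$
S_P\ge(1-\varepsilon)\tau_q . \tag{11}
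$$

We may assume $q\ne0$ and $S_P\le\tau_q$. By (8), $|P|$ is then bounded by an integer $n_0$ depending only on $N,a,\kappa$. Projecting each $\phi_\alpha$ onto the unit disc does not increase any term and preserves $\nu$, so we may also assume $|\phi_\alpha|\le1$. For small $a$, the bound on $S_P$ gives $G(p)=e^{iF(p)}$ with $F$ traceless and $|F|\le Ca$.

*Interpolation.* On a square $Q$ in this region, choose a real traceless link field $A$ with $dA=F$. The field $Ue^{-iA}$ is flat modulo the center. After a gauge transformation, therefore, $R_\alpha=e^{iA_\alpha}$ on $Q$.

We work in lattice units. Inside each plaquette, interpolate each component of $A$ linearly between the two links parallel to it, so that $B=F$. Interpolate $\phi_\alpha$ linearly after parallel transport, first along the horizontal links and then along vertical segments. The resulting $\phi_\alpha$, and the tangential component of $A$, are continuous across links.

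On a single plaquette we can use a gauge in which three links vanish. There $A=O(|F|)$, and $\phi_\alpha$ differs from the ordinary bilinear interpolation by $O(|F|)$ in $C^1$. It follows that

$$
\|D\phi_\alpha\|_{L^2(p)}\le\Big(\tfrac12\sum_{l\in p}|\Delta\phi_\alpha|^2\Big)^{1/2}+C|F|,
$$

$$
\big\|1-|\phi_\alpha|^2\big\|_{L^2(p)}\le\Big(\tfrac14\sum_{x\in p}(1-|\phi_\alpha|^2)^2\Big)^{1/2}+C\sum_{l\in p}|\Delta\phi_\alpha|+C|F| .
$$

Also $\sum_\alpha F_\alpha^2\le(1+Ca^2)N\|I-G\|^2$. In particular $\sum_p|F|^2\le Ca^2S_Q$, where $S_Q$ is the planar action in $Q$. Summing over plaquettes with Minkowski's inequality gives

$$
\mathcal E(Q)\le(1+Ca)\,S_Q , \tag{12}
$$

with $C$ depending only on $N$ and $\kappa$. We now fix $a$ so that $Ca\le\varepsilon/2$. Later constants may depend on $a$.

*Choice of contours.* Let $H>16$ be a large integer, and locate each plaquette by its lower left corner. For some $r\in\{1,H,\dots,H^{n_0^2}\}$, no distance between elements of $P$ lies in $(r,Hr]$. Thus $P$ splits into groups of diameter at most $r$, separated by more than $Hr$. Take $M=H^{n_0^2+1}$.

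Around one element of each group, consider the squares $Q_t$ of integer half-side $t$, with $2r\le t\le Hr/4$. Squares belonging to different groups are disjoint. The boundaries $\partial Q_t$ are disjoint too, and $\sum_t1/t\ge\ln(H/8)$. Hence, for some $t$, the link and site terms on the boundary satisfy

$$
t\,S_{\partial Q_t}\le\eta:=\frac{\tau_q}{\ln(H/8)} . \tag{13}
$$

On this contour $|\phi_\alpha|=1+O(\sqrt\eta)$. By Cauchy-Schwarz, $\sum|\Delta\phi_\alpha|=O(\sqrt\eta)$, and so $\oint\theta=O(\sqrt\eta)$. Let $q'$ be the center flux of the group. Multiplying (7) over $Q_t$ gives

$$
\sum_{p\in Q_t}F(p)=2\pi(n-\bar n)+O(\sqrt\eta),\qquad n\in\mathbb Z^N,\quad\sum_in_i\equiv-q' . \tag{14}
$$

*Extension to the vacuum.* Parametrize $\partial Q_t$ by $u\in[0,2\pi)$, proportionally to length, and choose a gauge with $A_u$ constant. Write $\phi_\alpha=\rho_\alpha e^{i\chi_\alpha}$ on the contour. Equations (13) and (14) give $A_u=n-\bar n+O(\sqrt\eta)$ and

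$$
\int du\,\Big[\rho_\alpha'^{\,2}+t^2(1-\rho_\alpha)^2+(\chi_\alpha'+n_\alpha)^2\Big]=O(\eta).
$$

The integral of $\chi'_\alpha+n_\alpha$ is a small multiple of $2\pi$, so it vanishes. Therefore $\chi_\alpha=-n_\alpha u+c_\alpha+f_\alpha(u)$, with $f_\alpha$ periodic and of size $O(\sqrt\eta)$ in $H^1$. This holds for every root, so the Goldstone phases do not wind around the contour.

Across $Q_{2t}\setminus Q_t$, interpolate linearly in the radial variable to $\rho_\alpha=1$, $f_\alpha=0$ and $A_u=n-\bar n$. The gradient and potential energies of this annulus are $O(\eta)$, and its magnetic energy is $O(\eta/t^2)$. We have constructed a localized configuration of $N$-ality $-q'$.

Summing over the groups and using (5) and (12), we obtain $\tau_q\le(1+\varepsilon/2)S_P+Cn_0\eta$. Taking $H$ large proves (11).

### 3.5 Upper bound on the Wilson loop

Choose $\ell>M+2$. Every cell within distance $M$ of $X$ then contributes its full weight to $S_{X^+}=\sum_{\mathsf B\in X^+}S_{\mathsf B}$. Every plaquette with $\nu\ne0$ within that distance lies in $X$.

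If $q_0=0$, we can therefore apply (11) to the support of $\nu_X$ in each plane. This gives $S_{X^+}\ge(1-\varepsilon)\mathcal T$. If $q_0\ne0$, at least $L^2-\mathcal A$ planes carry flux. Each contributes at least $\delta$, so the same bound holds for large $L$.

By the definition of $X$, we also have $S_{X^+}\ge\delta(|X|-|X_0|)/16$. A convex combination of the two bounds gives

$$
S_{X^+}\ge(1-\varepsilon)^2\,\mathcal T+\frac{\varepsilon\delta}{16}\big(|X|-|X_0|\big). \tag{15}
$$

Now split $Z[b]$ according to $X$. Bound $e^{-(K-1)S_{X^+}}$ by (15), and bound the remaining integral by (10) with $Y=X^+$. Since $|X^+|\le81|X|$,

$$
\langle W_{\mathcal C}\rangle\le e^{-(K-1)(1-\varepsilon)^2\mathcal T+CK|\mathcal C|}\sum_X\Big(K^{C\ell^4}e^{-(K-1)\varepsilon\delta/16}\Big)^{|X|}.
$$

At most $(80e)^j$ connected sets of $j$ blocks contain a given block. For large $K$, the sum is thus at most 1, uniformly in $L$. After renaming $\varepsilon$, this is one half of (6).

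### 3.6 Lower bound on the Wilson loop

For each $q\ne0$, take a smooth localized configuration of $N$-ality $-q$ with energy below $(1+\varepsilon/4)\tau_q$. Sample it on a planar lattice, with $U=\exp(i\int A)$. For small $a$, its action is below $(1+\varepsilon/2)\tau_q$. A small perturbation makes all sampled values of $\phi_\alpha$ nonzero.

Outside a large box, a gauge transformation sets $\phi_{i,i+1}=1$. The exterior links then lie in the center. The other $\phi_\alpha$ are constant phases there, and global phase rotations set them to 1.

The exterior center field is flat, with holonomy $e^{2\pi iq/N}$. It extends to a center field $z$ whose only nontrivial plaquette is the one at the origin. Replacing $U$ by $z^{-1}U$ gives a configuration that equals $(I,1)$ outside the box and has the same action in the presence of the frustration $2\pi q/N$.

Place this configuration in each plane $y$, with $q=kw(y)$, using the vacuum when $q\equiv0$. Set the longitudinal links to $I$. Neighboring planes differ only across $\mathcal C$, so the resulting field $(U^*,\phi^*)$ satisfies

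$$
S_b[U^*,\phi^*]\le(1+\varepsilon/2)\mathcal T+C|\mathcal C| .
$$

In $Z[b]$, substitute $(U,\phi_\alpha)\to(UU^*,\phi_\alpha\phi^*_\alpha)$, where the star labels this trial field. The substitution and the frustration affect at most $C\mathcal A$ terms, and the Jacobian is at least $e^{-C\mathcal A}$. Jensen's inequality in the unfrustrated ensemble gives

$$
\ln\langle W_{\mathcal C}\rangle\ge-C\mathcal A-K\big\langle S_b[UU^*,\phi\phi^*]-S_0[U,\phi]\big\rangle_0 .
$$

The bounds of Sec. 3.2 imply $e^{(K-1)\langle S_0\rangle_0}\le\langle e^{(K-1)S_0}\rangle_0\le K^{CL^4}$. By translation invariance, each term of $S_0$ has mean $O(\ln K/K)$, uniformly in $L$. Moreover,

$$
\begin{aligned}
\|I-U(p)G^*(p)\|&\le\|I-G^*(p)\|+\|I-U(p)\|,\\
|\Delta(\phi\phi^*)|&\le|\phi(x)|\,|\Delta\phi^*|+|\phi^*(x')|\,|\Delta\phi|,\\
\big|1-|\phi\phi^*|^2\big|&\le\big|1-|\phi^*|^2\big|+|\phi^*|^2\big|1-|\phi|^2\big| .
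\end{aligned}
$$

The mean of each affected term is therefore at most its value on $(U^*,\phi^*)$ plus $o(1)$ as $K\to\infty$. Since $\mathcal A\le C\mathcal T$, this completes the proof of (6).

### 3.7 Double-winding Wilson loops

Consider a fundamental quark on two nested coplanar loops, traversed in the same sense, with areas $\mathcal A_1>\mathcal A_2$. In this case (6) holds with

$$
\mathcal T=\tau_1(\mathcal A_1-\mathcal A_2)+\tau_2\,\mathcal A_2 . \tag{16}
$$

For $SU(2)$ we have $\tau_2=0$, which gives the difference-of-areas law of [1]. For $SU(3)$ we have $\tau_2=\tau_1$, so only the outer area contributes.

## 4. The Casimir law away from the BPS point

Let $E(m)=E(-m)$ be the infimum of $\mathcal E_1$ over localized configurations with flux $2\pi m$. By (3), a configuration of weight $n$ obeys

$$
\mathcal E\ge\sum_{i<j}E(n_i-n_j). \tag{17}
$$

This bound is sharp when $n=(m,\dots,m,0,\dots,0)$. Indeed, given a pair $(A,\phi)$ of flux $2\pi m$, take $A_i=(n_i-\bar n)A/m$. Set $\phi_\alpha=\phi$ if $n_\alpha=m$, and $\phi_\alpha=1$ otherwise. In particular, the $k$-antisymmetric weight has energy $k(N-k)E(1)$, as in [3]. The $k$-symmetric weight $(k,0,\dots,0)$ has energy $(N-1)E(k)$.

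For lower bounds it suffices to consider smooth fields with nondegenerate zeros $z_j$, of indices $d_j$. Put $\rho=|\phi|$ and $v=\nabla\arg\phi+A$. Then

$$
|D\phi|^2=|\nabla\rho|^2+\rho^2v^2,\qquad \operatorname{curl}v=B+2\pi\sum_jd_j\delta_{z_j},\qquad\sum_jd_j=-m .
$$

Let $g$ be a $C^1$ function with $g(0)=1$. Integrating $\operatorname{curl}(g(\rho^2)v)$ and using $|\nabla\rho^2\times v|\le|D\phi|^2$, we get

$$
2\pi|m|\le\int\Big(|g(\rho^2)|\,|B|+|g'(\rho^2)|\,|D\phi|^2\Big). \tag{18}
$$

The choice $g=1-\rho^2$ gives the first of Bogomolny's bounds [14],

$$
E(m)\ge2\pi|m|\min(1,\sqrt\kappa),\qquad E(1)\le2\pi\max(1,\sqrt\kappa). \tag{19}
$$

The second follows by using the BPS vortex as a trial field, with its tail cut off. For $\kappa>1$, its lengths are rescaled by $\kappa^{-1/4}$.

### 4.1 The fundamental string

*For every $N\ge2$, every $\kappa>0$ and every $k\not\equiv0$,*

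$$
\tau_k\ge\tau_1=(N-1)E(1). \tag{20}
$$

This settles the choice of weight for $SU(2)$ and $SU(3)$ at all couplings.

A nonconstant $n$ has at least $N-1$ pairs with $n_i\ne n_j$. By (17), it is therefore enough to prove $E(m)\ge E(1)$ for $m\ne0$. We do so by concentrating one unit of winding at a suitable zero. An unwinding step of this kind appears in Murakami's recent proof that the Nielsen-Olesen vortex minimizes the energy at unit flux [15]. We give a direct argument.

For a bounded region $\Omega$ with no zero on its boundary, let

$$
c(\Omega)=\int_{\partial\Omega}|v|+\int_\Omega|B| .
$$

Stokes' theorem gives $c(\Omega)\ge2\pi|\sum_{z_j\in\Omega}d_j|$. In addition,

$$
c(\Omega\setminus\Omega')+c(\Omega'\setminus\Omega)\le c(\Omega)+c(\Omega').
$$

Suppose that every zero lies in a region with $c<2\pi$. We can take these regions to be polygonal. Whenever two of them overlap, the last inequality lets us remove the overlap from one while keeping $c<2\pi$. After finitely many steps the regions are disjoint and still cover all the zeros. Each has total index zero, which contradicts $m\ne0$.

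Hence some zero $z$ satisfies $c(\Omega)\ge2\pi$ for all $\Omega\ni z$. For every test function $h$, the coarea formula then gives

$$
2\pi|h(z)|\le\int\big(|v|\,|\nabla h|+|B|\,|h|\big).
$$

By the Hahn-Banach theorem, there are $v'$ and $B'$ with $|v'|\le|v|$, $|B'|\le|B|$ and $\operatorname{curl}v'=B'-2\pi\delta_z$. Choose $A'$ in the Coulomb gauge with $\operatorname{curl}A'=B'$. Then $v'-A'$ is the gradient of a phase $\chi$ that winds once around $z$. The pair $(A',\rho e^{i\chi})$ is localized, has flux $2\pi$, and has no more energy than $(A,\phi)$. This proves (20).

### 4.2 Where the antisymmetric weight is optimal

*For $N\ge4$ there is a finite $\kappa_N$ such that*

$$
\tau_k=k(N-k)E(1),\qquad 1\le k\le N-1, \tag{21}
$$

*whenever*

$$
\frac{N-2}{N-1}\le\sqrt\kappa\le\frac{N-1}{N-2}\qquad\text{or}\qquad\kappa\ge\kappa_N . \tag{22}
$$

For $SU(4)$, the first range is $4/9\le\kappa\le9/4$.

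By (17), a weight with some $E(n_\alpha)>N^2E(1)$ cannot compete with the antisymmetric one. We first show that (21) follows if all the remaining windings $m\ge2$ satisfy

$$
E(m)\ge\frac{N-2}{N-1}\,m\,E(1). \tag{23}
$$

This condition gives $(N-1)E(m)\ge[(N-3)m+2]E(1)$, which also holds for $m=1$. Let $J=\sum_\alpha|n_\alpha|$, and let $J_0$ be the number of nonzero $n_\alpha$. With $f(j)=j(N-j)$, it suffices to prove

$$
(N-3)J+2J_0\ge(N-1)f(k).
$$

By (5), we may assume $k\le N/2$. For each integer $t$ with $\min n<t\le\max n$, let $j_t=\#\{i:n_i\ge t\}$ and $u_t=\min(j_t,N-j_t)$. Put $u=\max_tu_t$. Counting pairs gives $J=\sum_tf(u_t)$ and $J_0\ge f(u)$. Also $\sum_tj_t\equiv k$ mod $N$, which implies $\sum_tu_t\ge k$.

If $u\ge k$, both $J$ and $J_0$ are at least $f(k)$. If $1\le u<k$, then $J\ge k(N-u)$, and

$$
(N-3)J+2J_0-(N-1)f(k)\ge(k-u)\big[(N-3)k-2(N-k-u)\big]\ge0,
$$

because $k\ge2$ and $k+u\ge3$.

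It remains to check (23). In the first range of (22), it follows directly from (19).

For large $\kappa$ we use the vortex-ball theorem, [16, Theorem 4.1], with its exponent and total radius both equal to $1/2$. In our normalization it gives the following. For large $\kappa$, a configuration with $m\ne0$ and $\mathcal E_1\le\kappa^{1/4}$ satisfies

$$
\mathcal E_1\ge d\,(\pi\ln\kappa-2\pi\ln d-C)\quad\text{for some integer $d$ with}\quad|m|\le d\le C\mathcal E_1/\ln\kappa .
$$

On the other hand, the trial field with $\rho=\min(\sqrt\kappa\,r,1)$ and uniform flux in the unit disc gives $E(1)\le\pi\ln\kappa+C$. If $E(m)\le N^2E(1)$, then $d$ is bounded in terms of $N$ for near-minimizers. Thus $E(m)\ge m(\pi\ln\kappa-C_N)$, and (23) holds once $\kappa$ is large.

### 4.3 Breakdown in the type-I regime

*For fixed $N$ and every $k\not\equiv0$,*

$$
\lim_{\kappa\to0}\frac{\tau_k}{\tau_1}=1 . \tag{24}
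$$

*For $2\le k\le N-2$ and small $\kappa$, the $k$-symmetric string is strictly lighter than the $k$-antisymmetric one.*

We have $(N-1)E(1)\le\tau_k\le(N-1)E(k)$, and $k(N-k)>N-1$ for $2\le k\le N-2$. Both claims therefore follow from $E(k)/E(1)\to1$. This independence of the winding was found by Yung for Abelian vortices [17]. We verify it without assuming radial symmetry.

Let $\Lambda=\ln(1/\kappa)$. Spread the flux uniformly over a disc of radius $\Lambda$, on which $\rho=0$. Let $\rho$ then grow logarithmically, reaching 1 at radius $1/(\Lambda\sqrt\kappa)$. The magnetic and potential energies are $O(\Lambda^{-2})$, so $E(k)\le(4\pi+o(1))/\Lambda$.

Conversely, fix a small $t>0$ and consider near-minimizers for $E(1)$. Their energy tends to zero with $\kappa$. Apply (18) with $0\le g\le1$ supported in $\rho\le t$. By Cauchy-Schwarz, the set $\{\rho\le t\}$ has area at least 1 for small $\kappa$. The potential term shows that $\{\rho<1-t\}$ has area at most $1/\kappa$. The Pólya-Szegő inequality and the capacity of an annulus now give

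$$
\int|\nabla\rho|^2\ge\frac{4\pi(1-2t)^2}{\Lambda}.
$$

Letting $t\to0$ after $\kappa\to0$ proves (24).

The failure reaches arbitrarily close to the BPS point. *For every $\kappa<1$, the Casimir law (21) fails for all sufficiently large $N$.*

To prove this, take $\rho=0$ and $B=\sqrt\kappa/2$ on a disc of area $4\pi m/\sqrt\kappa$, and let $\rho$ rise to 1 across an annulus of unit width. This is the wall vortex of [18]. It gives $E(m)\le2\pi\sqrt\kappa\,m+O(\sqrt m)$.

For unit flux, (18) with $g=1-\rho^2$ yields

$$
\mathcal E_1\ge2\pi\sqrt\kappa+(1-\sqrt\kappa)\,\|D\phi\|_2^2 .
$$

Next use $g=h^2$, where $h=(1-\rho^2)_+$. Ladyzhenskaya's inequality $\|h\|_4^2\le C\|h\|_2\|\nabla h\|_2$ turns (18) into

$$
2\pi\le C\kappa^{-1/2}\mathcal E_1\|D\phi\|_2+2\|D\phi\|_2^2 .
$$

Thus $\|D\phi\|_2$ stays away from zero along a minimizing sequence, and $E(1)>2\pi\sqrt\kappa$. We can then fix a $k$ with $E(k)<kE(1)$. For all large $N$, this gives $(N-1)E(k)<k(N-k)E(1)$.

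## 5. Fluctuating moduli and non-Abelian degrees of freedom

Sections 3.2, 3.3 and 3.5 use only the following properties of the model.

- The action is a reflection-covariant sum of nonnegative site, link and plaquette terms.
- Multiplying the links by center elements only shifts the frustration.
- The crude bounds on partition functions in Sec. 3.2 hold.
- There is a center flux obeying (8).

We can replace (11) by the bound $\delta$ for each plane that carries flux. When the link variables are bounded, the frustration also changes $S_b$ by at most $C\mathcal A$. For large $K$ and $L$, these properties therefore imply

$$
e^{-CK\mathcal A}\le\langle W_{\mathcal C}\rangle\le e^{-cK\mathcal A+CK|\mathcal C|}. \tag{25}
$$

This applies to (1) at every $a$. It also applies to the two models below. In both, the crude bounds hold because the action is smooth, vanishes on a constant configuration, and grows at least quadratically in the monopole fields.

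Consider first the Weingarten model of [4] before the moduli are frozen. The links are complex diagonal matrices $V$, and the action is $K$ times

$$
\begin{aligned}
&-2\gamma\sum_p\operatorname{Re}\operatorname{Tr}\big(e^{ib}V(p)\big)+\sum_{x,\alpha}\big(\tilde\eta|\phi_\alpha|^2+\tilde\lambda|\phi_\alpha|^4\big)\\
&+\sum_l\Big[\sum_i\big(3\gamma|V_i|^4+\lambda'(|V_i|^2-\vartheta^2)^2\big)-2\xi\operatorname{Re}\det V-2\sum_\alpha\operatorname{Re}\big(\bar\phi_\alpha(x)V_i\bar V_j\phi_\alpha(x')\big)\Big].
\end{aligned}
$$

We take $\gamma,\xi,\tilde\lambda>0$, $\tilde\eta<8\vartheta^2$, and $\lambda'$ large but finite. We restrict the moduli to $|V_i|\le2\vartheta$. Some regularization of this kind is unavoidable for $N\ge5$, where the determinant dominates the quartic term.

The $\gamma$ terms combine into the nonnegative plaquette terms

$$
\gamma\sum_i\Big(\tfrac12\sum_{l\in p}|V_i|^4-2\operatorname{Re}\,e^{ib}V_i(p)\Big).
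$$

Distribute each site potential among its eight links. What remains is a sum of identical functions, each depending on one link and its endpoints. Such a function is minimized over phases by making the determinant and each hopping product positive.

At $|V_i|=\vartheta$, the resulting function of the monopole moduli has a unique minimum, which is positive and nondegenerate. As $\lambda'$ grows, all minimizers approach this point, and the function of all the moduli becomes strictly convex on a fixed neighborhood of it. The minimizer is therefore unique. By symmetry, it has a common value $\vartheta'$ of the $|V_i|$ and a common monopole modulus.

After subtracting its minimum, the link term thus vanishes exactly when $V=\vartheta'U$ with $U\in SU(N)$, $\Delta\phi_\alpha=0$, and the $|\phi_\alpha|$ take their vacuum value. Define $\nu$ by (7), with $U$ the diagonal $SU(N)$ matrix nearest to $V/\vartheta'$. Then (8) follows by compactness, and (25) holds.

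Now consider the non-Abelian ensemble, with $U\in SU(N)$ and adjoint fields $\zeta$. Assume the potential is smooth, gauge invariant, nonnegative and of at least quadratic growth. Assume also that its zeros form the gauge orbit of a single $\zeta_0$ with stabilizer $Z(N)$.

At each site, choose $g(x)\in SU(N)$ that brings $\zeta(x)$ closest to $\zeta_0$. Let $z(x,x')$ be the center element nearest to $g(x)U(x,x')g(x')^{-1}$, and set $e^{2\pi i\nu(p)/N}=e^{ib(p)}z(p)$. The first property in (8) is immediate. If $e(p)$ is small, the transformed links almost fix $\zeta_0$, so they are close to the center. Then $e^{ib(p)}z(p)$ is close to $I$, and $\nu(p)=0$. Hence (25) holds here as well.

## 6. Discussion

We have shown that the mixed ensemble has an area law governed by $N$-ality. The minimization over weights proposed in [3, 4] gives its string tension with arbitrarily small relative error. The Casimir law, previously established for this model at the BPS point, holds for the limiting tensions $\tau_k$ throughout the ranges (22). It is not a general property of the ensemble, since it fails at small $\kappa$ for every $N\ge4$, even without monopole matching. A measured ratio $\sigma_2/\sigma_1$ therefore constrains the monopole mass in this description.

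These results concern the ensemble; we do not derive it from Yang-Mills theory. The sharp estimate (6) is for planar loops and frozen link moduli, and it requires $K$ to be large at fixed $a$. It does not construct a continuum limit at fixed dual coupling.

For $N\ge4$, we have not located the type-I threshold or decided the couplings between the two ranges in (22). Sections 4.2 and 4.3 identify what is needed on the type-II side. By (23), and by comparison with the symmetric weights as $N\to\infty$, the law (21) holds for all $N$ at a given $\kappa$ if and only if $E(m)=|m|E(1)$ for all $m$. This sharp form of vortex repulsion is expected for every $\kappa>1$, but we know of no proof.
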